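\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Sky}{\mathrm{Sky}}
\newcommand{\cy}{\mathrm{cyc}}
\newcommand{\lo}{\mathrm{log}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
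\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Conics, rigid lines and twistor distributions]{Conics, rigid lines, and twistor distributions with $\G$-symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conformal structure in dimension 4 defines a rank 2 distribution on its twistor space. For two balls with radius ratio $3:1$, and for the dancing metric, this is the Cartan-Engel distribution, whose symmetry group is $\G$. Only a few other conformal structures with this property were known, all highly symmetric. We construct a family of them depending on four arbitrary functions of two variables. They are spaces of conics in a 5-dimensional quadric, subject to incidence with four Legendrian surfaces in the space of rigid lines. Tangencies in place of incidences give all Petrov types. When two kinds of branch points are allowed on the curves, the construction yields every analytic solution with algebraically general self-dual Weyl curvature. The rolling balls and the dancing metric are the only solutions whose twistor lines are multiply covered by conics.
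\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

Bor and Hern\'andez Lamoneda \cite{BHL} found a dictionary between dancing pairs of polygons and motions of a ball rolling on another one, three times as large. The dictionary exists because two different 4-dimensional conformal structures have the same twistor distribution, that of Cartan and Engel. Here we look for all conformal structures with this property. We relate (1) such conformal structures to (2) Legendrian surfaces in the space of rigid lines of the Cartan-Engel distribution, by way of (3) rational curves in the quadric that carries this distribution. Theme (1) is an overdetermined system of non-linear partial differential equations, whereas an object of theme (2) is just a function of two variables.

This section presents the three themes and the results. Section \ref{sec:two} collects the geometry we need and gives the main theorem its precise form. The proofs are in Section \ref{sec:proofs}. The appendix contains two coordinate computations and an example.

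Manifolds and maps are holomorphic, and $\G$ is the complex group, unless we say otherwise. Real analytic structures are covered by complexification. Real examples are given in Corollary \ref{cor:real}.

\subsection{Twistor distributions}\label{ss:tw}
Let $M$ be a conformal 4-manifold. The totally null 2-planes at a point form two projective lines. We single out one of the two families, the self-dual or {\em $\alpha$-planes}, and require isomorphisms to preserve it. The $\alpha$-planes form a $\PP^1$-bundle $Z\to M$, the {\em twistor space}, whose fibres are the {\em twistor lines}.

Lifting each $\alpha$-plane horizontally, using the Levi-Civita connection of any metric in the class, gives the {\em twistor distribution} $\D\subset TZ$ of An and Nurowski \cite{AN1}. If $X_1,X_2$ span $\D$ and $\zeta$ is a fibre coordinate, then
\[
[X_1,X_2]\equiv\psi\,\partial_\zeta \pmod \D ,
\]
where $\psi$ is, up to a non-vanishing factor, the self-dual Weyl curvature viewed as a quartic in $\zeta$. We call it the {\em Weyl quartic}. The multiplicities of its roots define the {\em Petrov type}: I, II, D, III or N for $(1,1,1,1)$, $(2,1,1)$, $(2,2)$, $(3,1)$ or $(4)$. Type I is called algebraically general.

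Where $\psi\neq0$, the distribution $\D$ has growth $(2,3,5)$. A distribution of this kind is {\em flat} if it is locally isomorphic to the $\G$-invariant Cartan-Engel distribution on the quadric $Q\subset\PP^6$. Equivalently, its local symmetry algebra has the largest possible dimension, 14 \cite{Ca}.

\begin{definition}
A {\em Cartan-Engel structure} is a conformal structure on a connected 4-manifold such that $\psi\not\equiv0$ and $\D$ is flat where $\psi\ne0$.
\end{definition}

The search for these structures began in \cite{AN1}. The first example is the product of two spheres with radius ratio $3:1$, with the difference of the two metrics. Its twistor distribution is the rolling distribution \cite{BM,AN1}. Further examples are three surfaces of revolution rolling on a plane \cite{AN1}, certain Pleba\'nski metrics \cite{AN2}, and the dancing metric on the space of non-incident point-line pairs in the projective plane \cite{BHN}. The closest earlier work is by Nurowski, Sagerschnig and The \cite{NST}, who classified the homogeneous examples whose symmetries act multiply transitively on the twistor space. To our knowledge, all previous examples have continuous symmetries, depend on finitely many constants, and are algebraically special.

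\subsection{Conics and Legendrian surfaces}
Write $\D$ also for the Cartan-Engel distribution on $Q$, and put $\E=[\D,\D]$, of rank 3. An immersed curve is {\em spinning} if it is tangent to $\E$ and nowhere tangent to $\D$. For the two balls, this is a motion without slipping and with non-zero twist. The spinning conics in $Q$ form a manifold of dimension 8.

The {\em rigid lines} are the projective lines in $Q$ tangent to $\D$. They are the rigid curves of \cite{BrH}, and the edges of the horizontal polygons of \cite{BHL}. They form a contact 5-manifold $K$. The rigid lines that meet a spinning conic $C$ form a Legendrian surface in $K$, the {\em sky} of $C$. It is a product,
\[
\Sky(C)\cong C\times\PP^1,
\]
on which we use affine coordinates $(\zeta,\mu)$.

\begin{definition}\label{def:adm}
Let $C$ be a spinning conic, and let $B$ be a finite union of germs of Legendrian surfaces in $K$, at distinct points of $\Sky(C)$. Let $\Xi=\Sky(C)\cap B$, as a scheme. The pair $(C,B)$ is {\em admissible} if $\Xi$ projects isomorphically onto a divisor of degree 4 on $C$, and $\Xi$ lies on no curve of bidegree $(1,1)$.
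\end{definition}

Typically $\Xi$ consists of four simple points $(\zeta_i,\mu_i)$. Admissibility then says that the $\zeta_i$ are distinct and that their cross-ratio differs from that of the $\mu_i$.

\begin{theorem}\label{thm:conics}
Let $(C,B)$ be an admissible pair.
\begin{enumerate}[{\rm(a)}]
\item The spinning conics near $C$ whose skies meet $B$ with the same multiplicities form a 4-manifold $M$. It carries a Cartan-Engel structure whose twistor lines are these conics. The roots of the Weyl quartic are the projections of the intersection points, with the same multiplicities.
\item Two such germs $(M,C)$ are isomorphic if and only if the pairs $(C,B)$ are $\G$-congruent.
\item All five Petrov types occur. In each case, every component of $B$ is arbitrary beyond a finite jet, and for generic $B$ the structure has no non-zero conformal vector field.
\end{enumerate}
\end{theorem}

A Legendrian surface is locally the graph of the 1-jet of a function. So {\em the structures of type I in Theorem \ref{thm:conics} depend on four arbitrary functions of two variables.}

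Their metric has a simple form. A tangent vector to the space of spinning conics is a pair of cubic polynomials $f_0,f_1$ in $\zeta$. It is tangent to $M$ when $f_0(\zeta_i)+\mu_if_1(\zeta_i)=0$ for $i=1,\dots,4$. On this subspace the conformal structure is given by the quadratic form
\begin{equation}\label{eq:metric}
\frac{\mathrm{Res}(f_0,f_1)}{f_1(\zeta_1)f_1(\zeta_2)f_1(\zeta_3)f_1(\zeta_4)},
\end{equation}
where Res is the resultant.

\begin{cor}\label{cor:real}
There are infinite-dimensional families of real Cartan-Engel structures of signature $(2,2)$, without conformal vector fields, of each of the following kinds:
\begin{enumerate}[{\rm(a)}]
\item analytic, of any given Petrov type;
\item analytic of type I, with $\D$ of growth $(2,3,5)$ on the whole circle bundle of real $\alpha$-planes;
\item of class $C^\infty$, and not analytic in any coordinates.
\end{enumerate}
\end{cor}

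\subsection{The main theorem}
To obtain all structures of type I we must allow multivalued spinning curves $\PP^1\to Q$, with monodromy in $\G$. Two kinds of branch points suffice. At a {\em cyclic} one the monodromy has order 3, and at a {\em logarithmic} one it is unipotent. Both are given by explicit formulas, \eqref{eq:cyc} and \eqref{eq:log} below.

\begin{theorem}[main]\label{thm:main}
Near each point of a dense open set, a Cartan-Engel structure of type I is a space of spinning curves $\PP^1\to Q$ with
\begin{itemize}
\item $s$ branch points, each cyclic or logarithmic, where $s\in\{0,2,3,4\}$,
\item a fixed monodromy, and
\item skies meeting $4-s$ fixed Legendrian surfaces.
\end{itemize}
Conversely, every such space satisfying a non-degeneracy condition\footnote{See Definition \ref{def:seed}. The precise statement is in Section \ref{ss:together}.} is a Cartan-Engel structure of type I, and it determines the curves and the surfaces up to the action of $\G$. For $s=0$ the curves are conics and the structure is that of Theorem \ref{thm:conics}.
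\end{theorem}

Thus the solutions of type I not already given by Theorem \ref{thm:conics} involve at most two arbitrary functions. Such solutions exist, see Appendix \ref{app:ex}.

\subsection{Rolling balls and the dancing metric}
The two systems of \cite{BHL} are also 4-parameter families of spinning conics, but of an exceptional kind.

\begin{theorem}\label{thm:two}
Suppose that, for some Cartan-Engel structure, a local isomorphism $(Z,\D)\to(Q,\D)$ sends the twistor lines into conics. Then each conic covers its twistor line with degree $d\le3$. Near a generic point, $d=2$ if and only if the structure is the complexified product of two spheres with radius ratio $3:1$, and $d=3$ if and only if it is the complexified dancing metric.
\end{theorem}

\begin{remark}
We do not classify the algebraically special structures, and we do not determine which monodromies are realized in Theorem \ref{thm:main} when $s>0$.
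\end{remark}

\begin{remark}
Several ingredients are classical. That rational curves with tangent spaces $H^0(\OO(1)^2)$ define a conformal structure is due to Penrose \cite{Pe}. Families of Legendrian skies were studied by LeBrun \cite{Le} and Merkulov \cite{Me}. The idea of studying a 4-manifold through a flat meromorphic connection on its twistor space comes from Hitchin \cite{Hi}, where the connection arises from a symmetry group of $M$. The curve in $\PP^3$ used in Lemma \ref{lem:tangent} appears in \cite{Br,Ze}.
\end{remark}

\section{The Cartan-Engel distribution and its degenerations}\label{sec:two}

\subsection{$(3,5)$-manifolds}\label{ss:35}
At the roots of the Weyl quartic $\D$ degenerates, but the rank 3 distribution containing it does not. We therefore work with the latter.

A {\em $(3,5)$-manifold} is a 5-manifold $Z$ with a rank 3 distribution $\E$ such that $[\E,\E]=TZ$. Put $\N=TZ/\E$. The bracket $\Lambda^2\E\to\N$ is onto, so its kernel is $\Lambda^2\D$ for a unique rank 2 subbundle $\D\subset\E$. Brackets induce maps
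\begin{equation}\label{eq:levi}
\D\otimes\E/\D\xrightarrow{\ \sim\ }\N,\qquad \psi:\Lambda^2\D\to\E/\D .
\end{equation}
The distribution $\D$ has growth $(2,3,5)$ exactly off $\Sigma=\{\psi=0\}$.

The quadric $Q$ is a $(3,5)$-manifold. So is any twistor space, with $\E$ the preimage of the tautological $\alpha$-plane. There $\D$ and $\psi$ are those of Section \ref{ss:tw}. On the twistor line over $m\in M$ we have $\N\cong\OO(1)^2$ and $H^0(\N)=T_mM$.

Spinning curves make sense in any $(3,5)$-manifold. Along such a curve $C$ we have $\E/\D\cong TC$. If $C\cong\PP^1$ and $\psi$ has $s$ zeros on $C$, then \eqref{eq:levi} gives $\deg\D|_C=2-s$ and
\begin{equation}\label{eq:deg}
\deg\N|_C=6-s.
\end{equation}

\begin{lemma}\label{lem:maps}
Let $\Phi:Z\to Z'$ be a map of $(3,5)$-manifolds with $\Phi_*\E\subset\E'$. Suppose the induced map $\Phi_\N:\N\to\Phi^*\N'$ is invertible on a dense set. Then $\Phi$ is a local isomorphism wherever $\Phi_\N$ is invertible, $\Phi_*\D\subset\D'$ everywhere, and the induced maps satisfy
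\[
\Phi_\N=\Phi_\D\otimes\Phi_{\E/\D},\qquad
\Phi_{\E/\D}\circ\psi=\psi'\circ\Lambda^2\Phi_\D .
\]
\end{lemma}

\begin{proof}
Pulling back the 1-forms that define $\E'$, and their differentials, shows that $\Phi$ intertwines the brackets $\Lambda^2\E\to\N$ and $\Lambda^2\E'\to\N'$. Where $\Phi_\N$ is invertible, a vector in $\ker\Phi_*$ therefore lies in $\E$ and has zero bracket with all of $\E$. It vanishes by \eqref{eq:levi}. The other statements hold for local isomorphisms, hence everywhere by continuity.
\end{proof}

\step{Characteristics.} Choose a local coframe $\theta_1,\theta_2,\theta,\eta_1,\eta_2$ such that $\theta_1,\theta_2$ define $\E$, the forms $\theta_1,\theta_2,\theta$ define $\D$, and $d\theta_j\equiv\theta\wedge\eta_j$ modulo $\theta_1,\theta_2$. Let $X_1,X_2$ be the frame of $\D$ dual to $\eta_1,\eta_2$, and let $\mu$ be the coordinate of the line $\C(X_1+\mu X_2)$ in the bundle $\PP\D$.

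By \eqref{eq:levi}, a line in $\D$ defines a line in $\N$. The quotient of $\N$ by this line is a line bundle $\LL$ on $\PP\D$. Sections of $\N$ are the same as sections of $\LL$, and locally they are functions of degree at most one in $\mu$. The projection $T\PP\D\to\LL$ is locally the 1-form $\Theta=\theta_2-\mu\theta_1$, and
\[
d\Theta\equiv\theta\wedge(\eta_2-\mu\eta_1)+\theta_1\wedge(d\mu+\cdots)\pmod\Theta ,
\]
where the dots do not involve $d\mu$. So the kernel of $d\Theta$ on $\ker\Theta$ is spanned by a vector field
\begin{equation}\label{eq:Gamma}
\Gamma=X_1+\mu X_2+(\cdots)\,\partial_\mu .
\end{equation}
Its integral curves are the {\em characteristics}. For a spinning curve $C$ put $\Sky(C)=\PP\D|_C$. This surface is annihilated by $\Theta$ and is nowhere tangent to $\Gamma$.

\subsection{The quadric}\label{ss:quadric}
We recall some standard facts, see \cite{BaH,Br,Ca,Ya}. Let $V$ be the space of imaginary complex octonions, with its cross product, so that $Q\subset\PP V$ is the null quadric. At $[v]\in Q$, the spaces $\D$ and $\E$ are the images of $\{u: v\times u=0\}$ and $\{u:v\times u\in\C v\}$. The null vectors of $\E$ are those of $\D$, and $\E/\D\cong\OO_Q(1)$.

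\step{Symmetries.} The Lie algebra of $\G$ is graded, $\g=\g_{-3}\oplus\dots\oplus\g_3$, and $\fp=\g_{\ge0}$ is the isotropy algebra of a point $o\in Q$. The algebra $\fm=\g_{<0}$ is free 3-step nilpotent on two generators. The subgroup $\GL_2\subset\G$ with Lie algebra $\g_0$ is its group of graded automorphisms. Moreover $\g$ is the Tanaka prolongation of $\fm$, so that
\begin{equation}\label{eq:H1}
H^1(\fm,\g)\ \text{has no component of positive degree.}
\end{equation}
Every local symmetry of $(Q,\D)$ with connected domain extends to a unique element of $\G$. Hence a flat distribution on a connected manifold has a multivalued {\em developing map} to $Q$, unique up to $\G$, with monodromy in $\G$.

\step{A chart.} The open set $\exp(\fm)\cdot o\cong\C^5$ has coordinates $(x_1,x_2,t,y_1,y_2)$ in which, with $\nu=x_1dx_2-x_2dx_1$,
\begin{equation}\label{eq:chart}
\theta_j=dy_j-x_j(dt-\nu),\qquad\theta=dt-3\nu,\qquad\eta_j=dx_j .
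\end{equation}
Indeed $d\theta_j=\theta\wedge\eta_j$ and $d\theta=-6\,\eta_1\wedge\eta_2$, which are the Maurer-Cartan equations of $\fm$. A matrix $A\in\GL_2$ acts by
\[
(x,t,y)\mapsto\big(Ax,\ (\det A)\,t,\ (\det A)\,Ay\big).
\]
The translations in $t,y_1,y_2$ also belong to $\G$. We shall use three elements of $\g_0=\mathfrak{gl}_2$:
\[
R_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
R_2=\frac13\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
N_0=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
For $R=R_1$ or $R_2$, we write $\g^j$ and $V^j$ for the $j$-eigenspaces of $R$.

For $R=R_2$, the integer eigenspaces form the subalgebra $\g^{-1}\oplus\g^0\oplus\g^1\cong\mathfrak{sl}_3$, and $\g^1$ consists of the translations in $y_1,y_2$.

For $R=R_1$, we have $\g=\g^{-2}\oplus\dots\oplus\g^2$ and $V=V^{-1}\oplus V^0\oplus V^1$. Here $\g^0\cong\mathfrak{gl}_2$. As modules over $\mathfrak{sl}_2\subset\g^0$, the spaces $\g^{\pm2}$, $V^{\pm1}$, $V^0$, $\g^{\pm1}$ are the binary forms of degree $0,1,2,3$. The bracket $\Lambda^2\g^{-1}\to\g^{-2}$ is non-degenerate, and so is $\g^1\otimes\g^{-2}\to\g^{-1}$. The element $N_0\in\g^{-1}$ is a cube. Its centralizer in $\g^1\oplus\g^2$ consists of the translations in $t,y_2$.

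\step{Rigid lines.} In $Q$ the characteristics are the lifts of the rigid lines. They are the fibres of a map $\PP\D\to K$, and $\Theta$ descends to the contact structure of $K$. So skies are immersed Legendrian surfaces in $K$.

Take $R=R_1$. The $x_2$-axis is the rigid line $\ell_0=\PP V^{-1}$. Its isotropy algebra is $\g^{\le0}$, and the contact hyperplane at $\ell_0$ is $\g^1$. A vector $A\in\g^1$ moves the point $[v]\in\ell_0$ off the line with velocity $Av\in V^0$. For given $v$, the kernel of $A\mapsto Av$ is spanned by a cube. It is the tangent direction of the pencil of rigid lines through $[v]$. As $[v]$ runs over $\ell_0$, these directions trace a twisted cubic in $\PP\g^1$.

\begin{lemma}\label{lem:conics}
A smooth conic $C\subset Q$ that is tangent to $\E$, and not everywhere tangent to $\D$, is spinning. The spinning conics form one $\G$-orbit. The stabilizer of $C$ is $(\SL(W_1)\times\SL(W_2))/{\pm1}$, where $\dim W_i=2$, $C=\PP W_2$ and $\N|_C=W_1\otimes\OO(3)$.
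\end{lemma}

\begin{proof}
Let $v(\zeta)$ be a quadratic parametrization of $C$, spanning a 3-dimensional space $\Pi\subset V$. We have $v\times v'\in\C v$, and the bivectors $v\wedge v'$ span $\Lambda^2\Pi$. So $\Pi$ is closed under the cross product. Since $v'$ is somewhere non-null, $\PP\Pi\not\subset Q$. Hence $C=Q\cap\PP\Pi$, the space $\Pi$ is non-degenerate, and $v'$ is nowhere null. Thus $C$ is spinning and $\C\oplus\Pi$ is a quaternion subalgebra. Conversely, every quaternion subalgebra gives such a conic.

The quaternion subalgebras form one orbit, with the stated stabilizer, and $\Pi=S^2W_2$, $\Pi^\perp=W_1\otimes W_2$ \cite{SV}. The group $\SL(W_1)$ fixes $C$ pointwise and fixes no non-zero normal vector. So $\N|_C$ is the tensor product of $W_1$ with a line bundle, which has degree 3 by \eqref{eq:deg}.
\end{proof}

\subsection{Two singular models}
Let $Q_\cy$ be the open set $\{b\ne0\}$ in $\C^5$, with coordinates $(z,a,b,y_1,y_2)$. Off $\{z=0\}$, define a multivalued map $\Phi_\cy$ to the chart \eqref{eq:chart} by
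\begin{equation}\label{eq:cyc}
x=z^{1/3}(1,a),\qquad t=b\,z^{2/3},\qquad y=(y_1,y_2).
\end{equation}
Let $Q_\lo$ be the open set $\{a+b\neq0\}$ in $\C^5$, with coordinates $(z,a,b,t,e)$. Define $\Phi_\lo$ by
\begin{equation}\label{eq:log}
x=(z,\ a+z\log z),\qquad t=t,\qquad y=(bz^2,\ e+bz^2\log z).
\end{equation}
Both maps are locally biholomorphic. Their monodromies around $z=0$ are $\exp(2\pi iR_2)$ and $\exp(2\pi iN_0)$.

\begin{lemma}\label{lem:models}
In both cases the pull-back of $\E$ extends across $z=0$. This makes $Q_\cy$ and $Q_\lo$ into $(3,5)$-manifolds in which $\psi$ has a simple zero along $\Sigma=\{z=0\}$, and $\E\cap T\Sigma=\D$.
\end{lemma}

This is checked in Appendix \ref{app:models}. By the last assertion, a curve tangent to $\E$ is spinning at a point of $\Sigma$ exactly when it is transverse to $\Sigma$.

\begin{definition}
A {\em branched spinning curve} is a multivalued spinning map $c:\PP^1\setminus\{p_1,\dots,p_s\}\to Q$, equivariant under a given representation of the fundamental group in $\G$, with the following property. Near each $p_i$,
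\[
c=g\circ\Phi_\bullet\circ\hat c,\qquad \bullet\in\{\cy,\lo\},\quad g\in\G,
\]
where $\hat c$ is a spinning curve in $Q_\bullet$ with $\hat c(p_i)\in\Sigma$, and the local monodromy is that of $g\circ\Phi_\bullet$.
\end{definition}

Such a curve embeds in a $(3,5)$-manifold of its own. Cover $\PP^1$ by small discs, on each of which a branch of $c$, or the curve $\hat c$, is an embedding, with no $p_i$ in an overlap. Glue the germs of $Q$ or $Q_\bullet$ along these discs, using the monodromy and the maps $g\circ\Phi_\bullet$. The result is a germ $\widehat Q$ of a $(3,5)$-manifold along an embedded spinning curve $C\cong\PP^1$. It is flat off $\Sigma$, and $\psi|_C$ has simple zeros at $p_1,\dots,p_s$. By the {\em deformations of $c$ with fixed monodromy} we mean the spinning curves in $\widehat Q$ near $C$.

\subsection{The correspondence}\label{ss:together}

\begin{definition}\label{def:seed}
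A {\em seed} consists of a branched spinning curve with $s\le4$ branch points, and finitely many germs $B_i$ of Legendrian surfaces in $K$. Each $B_i$ is based at the image, under a branch of $c$, of a marked point of $\Sky(C)$ that does not lie over a branch point. Let $\Xi\subset\Sky(C)$ be the scheme cut out by the $B_i$ at the marked points. We require:
\begin{enumerate}[(1)]
\item the marked points are distinct, and $\Xi$ projects isomorphically onto a divisor $\Delta$ of degree $4-s$ on $C$;
\item the sheaf $\F\subset\N|_C$ of sections that vanish on $\Xi$, when viewed as sections of $\LL$, is isomorphic to $\OO(1)^2$.
\end{enumerate}
Two seeds are {\em congruent} if they differ by an element of $\G$, a reparametrization of $\PP^1$, and a change of branches.
\end{definition}

By (1), near each of its points $\Xi$ has equations $\mu=\phi(\zeta)$, $\zeta^k=0$. Both $\mu-\phi(\zeta)$ and $\zeta^k$ are local sections of $\F$. It follows that
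\begin{equation}\label{eq:F}
\N/\F\cong\OO_\Delta,\qquad\text{and $\F$ generates the ideal of $\Xi$.}
\end{equation}
By \eqref{eq:deg}, $\F$ has degree 2. So (2) only asks for the generic splitting type. It is the open condition $H^0(\F(-2))=0$.

\begin{theorem}\label{thm:seed}
\hfill
\begin{enumerate}[{\rm(a)}]
\item Given a seed, the deformations of $c$ with fixed monodromy whose skies meet each $B_i$ in a point of the same multiplicity form a 4-manifold $M$. It carries a Cartan-Engel structure whose twistor lines are these curves. The Weyl quartic at $C$ has divisor $p_1+\dots+p_s+\Delta$.
\item Two seeds give isomorphic germs $(M,C)$ if and only if they are congruent.
\end{enumerate}
\end{theorem}

We can now state the main theorem precisely.

\medskip\noindent{\bf Theorem \ref{thm:main}} (precise form).
{\em Every seed with reduced $\Delta$ gives a Cartan-Engel structure of type I. Conversely, the germ of any Cartan-Engel structure of type I, at each point of a dense open set, comes from such a seed, unique up to congruence. The case $s=1$ does not occur, and the seeds with $s=0$ are the admissible pairs of Definition \ref{def:adm}.}

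\section{Proofs}\label{sec:proofs}

\subsection{Theorem \ref{thm:seed}}
We use Kodaira's theorem \cite{Ko}: if a compact complex submanifold has normal bundle with $H^1=0$, then the nearby submanifolds form a manifold whose tangent space is $H^0$ of that bundle.

\begin{lemma}\label{lem:def}
Let $C\cong\PP^1$ be an embedded spinning curve in a $(3,5)$-manifold, with $\N|_C$ ample. The nearby spinning curves form a manifold $\CC$, and the natural map $T_C\CC\to H^0(\N|_C)$ is an isomorphism.
\end{lemma}

\begin{proof}
The normal bundle of $C$ is an extension of $\N$ by $\D$, and $\D\cong\N\otimes T^*C$ by \eqref{eq:levi}. Since $\N$ is ample, both have $H^1=0$. So the curves near $C$ form a manifold $\mathcal H$, and $T_C\mathcal H$ is an extension of $H^0(\N)$ by $H^0(\D)$.

For $C'\in\mathcal H$, the projection $TC'\to\N$ is an element of $H^0(\N\otimes T^*C')$. These spaces form a vector bundle over $\mathcal H$, as $H^1$ vanishes. We obtain a section of this bundle with zero set $\CC$. Its derivative at $C$, restricted to $H^0(\D)$, is given by the bracket, so it is an isomorphism onto $H^0(\N\otimes T^*C)$. Hence $\CC$ is smooth, and $T_C\CC$ is a complement to $H^0(\D)$.
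\end{proof}

For a seed, $\N|_C$ contains $\OO(1)^2$ as a subsheaf of full rank. It is therefore ample, and the lemma applies in $\widehat Q$.

\step{Step 1: the incidence conditions.} Fix a marked point, where $\Xi$ has length $k$. Choose coordinates on $K$ with contact form $du-p\cdot dq$, such that $B_i=\{p=u=0\}$ and $q=(q_1,q_2)$ is a coordinate system on the sky as well. For $C'\in\CC$, the sky of $C'$ is then the graph of the 1-jet of a function $\sigma_{C'}(q)$.

The variation $\delta\sigma$ along a vector of $T_C\CC$ is the value of the contact form on the variation of the sky. By the definition of $\Theta$, this means that {\em $\delta\sigma$ is the corresponding element of $H^0(\N)$, viewed as a section of $\LL$.}

The ideal of $\Xi$ is generated by $\sigma_C$ and its first derivatives. Since $\Xi$ embeds in a curve, the Hessian of $\sigma_C$ has rank at least 1, and $\sigma_C$ has a singularity of type $A_k$. By the versality of the standard unfolding of $A_k$ \cite{AGV}, there are coordinates $(\xi,\eta)$ on $B_i$, depending holomorphically on $C'$, in which
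\begin{equation}\label{eq:Ak}
\sigma_{C'}=\eta^2+\xi^{k+1}+\lambda_{k-1}(C')\,\xi^{k-1}+\dots+\lambda_0(C') .
\end{equation}
The sky of $C'$ meets $B_i$ in a point of multiplicity $k$ exactly when $\lambda_0=\dots=\lambda_{k-1}=0$. At $C$, the differentials $d\lambda_j$ are the coefficients of $\delta\sigma$ modulo the ideal $(\eta,\xi^k)$ of $\Xi$.

Taking all marked points together, $M\subset\CC$ is defined by $4-s$ equations whose differential is the restriction map $H^0(\N)\to H^0(\N/\F)$. This map is onto because $H^1(\F)=0$. So $M$ is smooth and
\begin{equation}\label{eq:TM}
T_CM=H^0(\F)\cong\C^4 .
\end{equation}
The conditions of Definition \ref{def:seed} are open along $M$. So \eqref{eq:TM} holds at all nearby points, with $\F$ varying holomorphically.

\step{Step 2: the conformal structure.} We have
\[
T_CM=H^0(\F(-1))\otimes H^0(\OO(1)).
\]
The decomposable tensors form the null cone of a conformal structure on $M$. The sections of $\F$ vanishing at a point $p\in C$ form a null plane, and we declare these to be the $\alpha$-planes. The twistor space is then
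\[
Z=\{(C',p):C'\in M,\ p\in C'\},
\]
and its bundle $TZ/\E$ restricts to $\F$ on each twistor line.

Let $\Phi:Z\to\widehat Q$ be the map $(C',p)\mapsto p$. It maps the twistor lines isomorphically to spinning curves. Consider a tangent vector to $Z$ at $(C',p)$, projecting to $y\in H^0(\F)$. Its image under $\Phi_*$, modulo $\E$, is $y(p)$. Hence $\Phi_*\E\subset\E$, and $\Phi_\N$ is the inclusion $\F\to\N$.

By Lemma \ref{lem:maps}, $\Phi$ is a local isomorphism off the divisors $\Delta$. Also $\Phi_{\E/\D}$ is invertible everywhere. So the same lemma shows that the divisor of $\psi$ on a twistor line is the sum of the divisor of $\psi$ in $\widehat Q$ and that of $\det\Phi_\N$. By \eqref{eq:F} this is $p_1+\dots+p_s+\Delta$. Off this divisor $Z$ is locally isomorphic to $Q$. This proves (a).

\step{Step 3: recovering the seed.} Congruent seeds clearly give isomorphic structures. For the converse, note that $\Phi$, followed by the multivalued map from $\widehat Q$ to $Q$, is a developing map of the twistor distribution. So the conformal structure determines, up to $\G$, the curve $c$, its monodromy, and all nearby curves of $M$. It determines $\F$, as the subsheaf of $\N$ generated by the tangent space of $M$. By \eqref{eq:F}, it determines the intersection points $\ell_i(C')\in B_i$.

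It remains to show that $\ell_i:M\to B_i$ is a submersion, for then $B_i$ is its image. Along $M$, formula \eqref{eq:Ak} gives
\[
\delta\sigma=2\eta\,\delta\eta+(k+1)\,\xi^k\,\delta\xi .
\]
The value of $-(\delta\xi,\delta\eta)$ at the origin is the velocity of $\ell_i$. Now $H^0(\F)$ generates $\F$, and $\F$ generates the ideal $(\eta,\xi^k)$. Hence these values fill $\C^2$. \qed

\subsection{Theorem \ref{thm:conics} and Corollary \ref{cor:real}}\label{ss:pfconics}
For a spinning conic $\N=W_1\otimes\OO(3)$, by Lemma \ref{lem:conics}. So the sky is $C\times\PP^1$, and sections of $\N$ are expressions $f_0(\zeta)+\mu f_1(\zeta)$ with $f_0,f_1$ cubic. Sections of $\F(-2)$ are forms of bidegree $(1,1)$ that vanish on $\Xi$. Thus admissible pairs are exactly the seeds whose curve is a conic, and parts (a) and (b) follow from Theorem \ref{thm:seed}.

\step{Part (c).} Take any divisor $\sum k_i\zeta_i$ of degree 4. Near $(\zeta_i,\zeta_i^2)$ choose contact coordinates in which the sky is the zero section, with $q=(\zeta,\mu)$. Let $B_i$ be the graph of the 1-jet of
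\[
h_i=(\mu-\zeta^2)^2+(\zeta-\zeta_i)^{k_i+1}+\text{(any terms of order at least $k_i+2$)} .
\]
Then $\Xi$ is the chosen divisor on the curve $\mu=\zeta^2$. A non-zero form of bidegree $(1,1)$ restricts to a non-zero polynomial of degree at most 3 on this curve. So the pair is admissible.

By (b), applied with nearby base points, a conformal vector field on $M$ comes from an element of $\g$ whose vector field on $K$ is tangent to $B$. Its contact Hamiltonian then vanishes on $B$. These Hamiltonians form a 14-dimensional space of functions. Perturbing the higher order terms of $h_1$, we can make $B_1$ pass through 14 points at which no non-zero function of this space vanishes simultaneously. This condition is open, and (c) follows.

\step{Formula \eqref{eq:metric}.} An element of $H^0(\F)$ has a zero as a section of $\N$ in exactly two cases. Either it has a zero as a section of $\F$, that is, it is null, or $f_1(\zeta_i)=0$ for some $i$. The four numbers $f_1(\zeta_i)$ are coordinates on $H^0(\F)$. So the sextic $\mathrm{Res}(f_0,f_1)$ vanishes exactly on the null cone and on four distinct hyperplanes, and it is the product of their equations.

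\step{Proof of Corollary \ref{cor:real}.} Use the split real form of $\G$, and a real spinning conic with real points. Choose the divisor and the surface $B$ above to be invariant under complex conjugation. Then $M$ is invariant too. Its real points form a real conformal 4-manifold with real $\alpha$-planes, hence of signature $(2,2)$, and $\Phi$ is real. This gives (a). Taking two pairs of non-real conjugate points $\zeta_i$ gives (b).

For (c), take four distinct real $\zeta_i$ and real functions $h_i$ of class $C^\infty$. The real spinning conics form a manifold, and Steps 1--3 apply to it as they stand, with the smooth Morse lemma providing \eqref{eq:Ak}. If the resulting structure is analytic in some coordinates, then so are its developing map and the maps $\ell_i$, and hence so is $B$. It suffices to take $h_1$ non-analytic. \qed

\subsection{Theorem \ref{thm:main}}
The first assertion and the uniqueness are contained in Theorem \ref{thm:seed}. A single branch point is impossible, since its monodromy would have to be trivial. If $s=0$, then $c:\PP^1\to Q$ is an immersion with $c^*\OO_Q(1)\cong T\PP^1$. So it has degree 2 and parametrizes a conic, and Section \ref{ss:pfconics} applies.

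It remains to construct a seed from a Cartan-Engel structure of type I. Let $\Phi$ be the developing map of $Z\setminus\Sigma$. We must determine how $\Phi$ behaves at $\Sigma$, and we do this in four lemmas. The first holds for every Petrov type. It says that each root of the Weyl quartic defines an integrable field of $\alpha$-planes.

\begin{lemma}\label{lem:tangent}
The distribution $\D$ is tangent to the hypersurface $\Sigma$ at its smooth points.
\end{lemma}

\begin{proof}
Consider a short characteristic in $\PP\D$. Transport $\partial_\mu$ by the flow of $\Gamma$ to one point of it, and reduce modulo $\Gamma$. This gives a curve $v$ in a fixed vector space. Its first two derivatives correspond to $[\Gamma,\partial_\mu]$ and $[\Gamma,[\Gamma,\partial_\mu]]$. By \eqref{eq:Gamma},
\begin{align*}
[\Gamma,\partial_\mu]&\equiv-X_2 &&\text{modulo }\partial_\mu,\\
[\Gamma,[\Gamma,\partial_\mu]]&\equiv-[X_1,X_2] &&\text{modulo }\partial_\mu,X_1,X_2 .
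\end{align*}
So the projective curve $[v]$ is immersed, and it has an inflection point exactly where $\psi=0$.

Suppose $\psi\ne0$ somewhere on the characteristic. Near such a point $Z$ is isomorphic to $Q$, so $[v]$ lies on a twisted cubic, by Section \ref{ss:quadric}. By analytic continuation, all of $[v]$ lies on this cubic. An immersion into a twisted cubic has no inflection points. Hence $\psi$ has no zero on the characteristic.

Thus every characteristic that meets the preimage of $\Sigma$ stays in it. Characteristics start in all directions of $\D$, and the lemma follows.
\end{proof}

From now on we work near a simple root. Choose a fibre coordinate $z$ on $Z$ that vanishes at this root. Points of $Z$ are then pairs $(m,z)$ with $m\in M$, and $\Sigma=\{z=0\}$ is identified with an open set in $M$. On $\Sigma$ the distribution $\D$ is integrable. Consider the locally free sheaf of vector fields
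\[
\A=\D+z\,TZ .
\]
It is closed under brackets, because $z$ divides $\psi$ and, by Lemma \ref{lem:tangent}, also divides $Xz$ for every section $X$ of $\D$. By \eqref{eq:levi}, a frame of $\A$ is given by
\[
X_1,\quad X_2,\quad X_3=[X_1,X_2],\quad X_4=[X_1,X_3],\quad X_5=[X_2,X_3].
\]
The structure functions of this frame are therefore holomorphic across $\Sigma$.

\begin{lemma}\label{lem:conn}
We can write $\Phi=F\cdot o$, where $F$ is a multivalued map to $\G$ such that $\omega=F^{-1}dF$ is single-valued and extends to a holomorphic map $\A\to\g$. The induced map $\A\to\g/\fp$ is an isomorphism on every fibre, including those over $\Sigma$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_5$ be a basis of $\fm$ formed by the same brackets as the $X_i$. For any local lift $F$ of $\Phi$, view $\omega$ as the function $e_i\mapsto\omega(X_i)$ with values in $\mathrm{Hom}(\fm,\g)$. Decompose it by degree, $\omega=\omega_0+\omega_1+\cdots$. The Maurer-Cartan equation reads
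\begin{equation}\label{eq:MC}
\omega([X,Y])=[\omega(X),\omega(Y)]+X\omega(Y)-Y\omega(X).
\end{equation}
Its part of degree 0 says that $\omega_0$ is a graded automorphism of $\fm$. Multiplying $F$ on the right by a map to $\GL_2$, we make $\omega_0$ the identity.

Multiplying $F$ on the right by $\exp\xi$, with $\xi$ a map to $\g_j$ and $j>0$, adds the coboundary $\partial\xi$ to $\omega_j$ and leaves the lower components unchanged. So we may arrange that each $\omega_j$, $j>0$, lies in a fixed complement to $\partial\g_j$. By \eqref{eq:H1}, the differential $\partial$ is injective on this complement.

The part of degree $j$ of \eqref{eq:MC} expresses $\partial\omega_j$ as a polynomial in the structure functions, the lower components $\omega_i$, and their derivatives along $X_1,\dots,X_5$. By induction, each $\omega_j$ is uniquely determined and extends holomorphically across $\Sigma$. The last assertion holds because $\omega_0$ is the identity.
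\end{proof}

In particular $\vartheta=z\omega$ is a holomorphic 1-form. At a point of $\Sigma$ its kernel is exactly $\D$, by the last assertion of the lemma. At such a point put
\[
R=\vartheta(\partial_z),\qquad\fa=\vartheta(T\Sigma).
\]
Then $\dim\fa=2$. The terms of order $z^{-2}$ in $d\omega+\frac12[\omega,\omega]=0$ give $\frac12[\vartheta,\vartheta]=dz\wedge\vartheta$, that is,
\begin{equation}\label{eq:res}
[\fa,\fa]=0,\qquad [R,A]=A\ \text{ for all }A\in\fa .
\end{equation}

\begin{lemma}\label{lem:res}
The residue $R$ is conjugate to $R_1$ or to $R_2$.
\end{lemma}

\begin{proof}
Let $R=R_s+R_n$ be the Jordan decomposition. By \eqref{eq:res}, $\fa$ lies in the 1-eigenspace of $\ad R_s$ and commutes with $R_n$. So two distinct roots take the value 1 on $R_s$. They are linearly independent, and so they determine $R_s$.

Let $r,r'$ be the short and the long simple root. Up to the Weyl group, a pair of independent roots is determined by the two lengths and the angle. There are seven cases:
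\[
\begin{array}{l|l|c}
\text{lengths and angle}&\text{roots equal to 1 on }R_s&(r(R_s),r'(R_s))\\ \hline
\text{unequal, }30^\circ\text{ or }90^\circ& r'+jr,\ \ 0\le j\le3&(0,1)\\
\text{short, }60^\circ;\ \text{long, }120^\circ& r'+jr,\ \ 0\le j\le3&(0,1)\\
\text{long, }60^\circ&3r+r',\ \ 3r+2r'&(1/3,0)\\
\text{short, }120^\circ&r,\ \ r+r'&(1,0)\\
\text{unequal, }150^\circ&r,\ \ r'&(1,1)
\end{array}
\]
In the last two rows the 1-eigenspace is 2-dimensional and not abelian, contrary to \eqref{eq:res}. The first two rows give $R_s=R_1$, and the third gives $R_s=R_2$.

In both cases $R_n$ lies in $\mathfrak{sl}_2\subset\g^0$, which acts irreducibly on $\g^1$. A non-zero nilpotent element has a 1-dimensional kernel in an irreducible module. Since $\dim\fa=2$, we get $R_n=0$.
\end{proof}

\begin{lemma}\label{lem:local}
Near each point of a dense open subset of $\Sigma$, one of the following holds.
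\begin{enumerate}[{\rm(i)}]
\item We have $\Phi=g_0\circ\Phi_\bullet\circ\widehat\Phi$, where $g_0\in\G$, $\bullet\in\{\cy,\lo\}$, and $\widehat\Phi$ is a holomorphic map to $Q_\bullet$ that pulls back the coordinate $z$ to $z$ times a unit.
\item The map $\Phi$ extends holomorphically across $\Sigma$ and sends the twistor lines to spinning curves. There is a germ of a Legendrian surface $B\subset K$ that meets the sky of each of these curves with multiplicity one, at a point over $z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Step 1: a normal form in $z$.} By Lemma \ref{lem:res}, after multiplying $F$ on the right by a function of $m$, we may assume that $R$ is constant, equal to $R_1$ or $R_2$. Multiplying $F$ on the right by $\exp(z^j\xi(m))$ adds $(j+\ad R)\xi$ to the coefficient of $z^j$ in $\omega(z\partial_z)$, and leaves the lower coefficients unchanged. In this way we reduce $\omega(z\partial_z)$ to the form
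\[
R+zN_1(m)+z^2N_2(m),\qquad N_j\in\g^{-j}.
\]
The formal gauge transformation solves a linear system with a simple pole, so it converges, locally uniformly in $m$. (This is the usual normal form at a simple pole, see \cite{BV}.) With $N=N_1+N_2$, the normal form is solved by $z^Nz^R$. Hence
\begin{equation}\label{eq:normal}
F=g(m)\,z^{N(m)}z^R\,U(m,z),
\end{equation}
where $g$ and $U$ are holomorphic maps to $\G$.

\medskip
{\em Step 2: the dependence on $m$.} Let $\omega'$ be the Maurer-Cartan form of $g\,z^Nz^R$. It differs from $\omega$ by a holomorphic gauge transformation. So $z\omega'$ is holomorphic, and has kernel $\D$ on $\Sigma$. With $\gamma=g^{-1}dg$, the part of $\omega'$ along $M$ is
\[
\Ad(z^{-R})\Big(\gamma+(dN+[\gamma,N])\log z+\cdots\Big),
\]
where the dots stand for finitely many higher powers of $\log z$. This expression must be meromorphic, with at most a simple pole. So the logarithmic terms vanish, and
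\begin{equation}\label{eq:iso}
dN+[\gamma,N]=0,\qquad\gamma=\gamma^1+\gamma^0+\gamma^{-1}+\gamma^{-2},
\end{equation}
with $\gamma^j$ taking values in $\g^j$. Moreover $\gamma^1$ has kernel $\D$. We now write $\fa$ for its 2-dimensional image.

Let $P$ be the connected subgroup with Lie algebra $\g^0\oplus\g^{-1}\oplus\g^{-2}$. The map $m\mapsto g(m)P$ has differential $\gamma^1$. So it is a submersion onto a surface $B\subset\G/P$, and its fibres are the leaves of $\D$ in $\Sigma$.

For any holomorphic map $p(m)\in P$, the map $z^{-R}p\,z^R$ extends holomorphically to $z=0$, with values in $\G$. So in \eqref{eq:normal} we may replace $g$ by $gp$ and $N$ by $\Ad(p^{-1})N$, changing $U$ accordingly. We use this freedom in three cases.

\smallskip
{\em Case A: $R=R_2$.} Here $N=N_1$, and the $\g^0$-component of \eqref{eq:iso} gives $[\g^1,N]=0$. In $\mathfrak{sl}_3$ this forces $N=0$. Since $\gamma$ takes values in $\mathfrak{sl}_3$, we can arrange $g=g_0\tau(m)$, with $g_0$ constant and $\tau$ a translation in $y_1,y_2$.

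\smallskip
{\em Case B: $R=R_1$ and $N_1\ne0$.} The $\g^0$-component of \eqref{eq:iso} gives $[\fa,N_1]=0$. So $[\g^0,N_1]\subset\g^{-1}$ is orthogonal to $\fa$ under the Killing form, and has dimension at most 2. A non-zero binary cubic whose $\GL_2$-orbit has dimension at most 2 is a cube. Since $[\g^{-1},N_1]=\g^{-2}$, it follows that $N$ lies in the $P$-orbit of $N_0$. We arrange $N=N_0$. By \eqref{eq:iso}, $\gamma$ then takes values in the centralizer of $N_0$. So, keeping $N=N_0$, we can arrange $g=g_0\tau(m)$, with $\tau$ a translation in $t,y_2$.

\smallskip
{\em Case C: $R=R_1$ and $N_1\equiv0$.} The $\g^{-1}$-component of \eqref{eq:iso} gives $[\fa,N_2]=0$, so $N=0$. Here $\G/P=K$, and $B$ is Legendrian because $\gamma$ has no component in $\g^2$. We take for $g$ a local section of $\G\to K$ over $B$.

\smallskip
One of these cases holds near each point of a dense open set. In all three, $g$ is now constant along the leaves of $\D$.

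\medskip
{\em Step 3: general position.} Put $f=U\cdot o$, a holomorphic map to $Q$. Fix a leaf $\Lambda\subset\Sigma$. The algebra $\fh=\C R\oplus\fa$ is constant along $\Lambda$. By Lemma \ref{lem:conn}, the map
\[
\A\to T_fQ,\qquad X\mapsto\omega'(X)\cdot f+df(X)
\]
is onto. The sheaf $\A$ is spanned by the fields $zY$, together with the fields $X$ that are independent of $z$ and tangent to the leaves. On $\Lambda$, the former satisfy $\omega'(zY)\in\fh$ and $df(zY)=0$, and the latter satisfy $\omega'(X)=0$. Therefore
\[
\fh\cdot f+df(T\Lambda)=T_fQ .
\]
It follows that no open piece of $\Lambda$ is mapped by $f$ into a proper algebraic subset invariant under $\exp\fh$. So, after passing to a dense open subset of $\Sigma$, we may assume that $f(m,0)$ lies in the open set $O\subset Q$ defined by
\begin{align*}
&\text{Case A:}&& x_1t\neq0,\\
&\text{Case B:}&& x_1(y_1+x_1^2x_2)\ne0,\\
&\text{Case C:}&& A_1v^{-1}\wedge A_2v^{-1}\wedge v^0\ne0 .
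\end{align*}
In the first two cases $O$ is a subset of the chart \eqref{eq:chart}. In the third, $A_1,A_2$ is a basis of $\fa$, and $v^j\in V^j$ are the components of a null vector. In each case $O$ is visibly invariant under $\exp\fh$. It is non-empty in Case C because $\fa$ does not contain all cubes, and because for any $v^{-1}\ne0$ and $v^0$ the equation of $Q$ can be solved for $v^1$.

\medskip
{\em Step 4: Cases A and B.} Write $f=(\bar x,\bar t,\bar y)$. In Case A, the map $g_0^{-1}\Phi=\tau z^Rf$ has $x=z^{1/3}\bar x$, $t=z^{2/3}\bar t$, and $y$ holomorphic. It has the form \eqref{eq:cyc}, with the coordinates $(z,a,b)$ of $Q_\cy$ equal to
\[
\big(z\bar x_1^3,\quad \bar x_2/\bar x_1,\quad \bar t/\bar x_1^2\big).
\]
In Case B, the map $g_0^{-1}\Phi=z^{N_0}\tau z^Rf$ has the form \eqref{eq:log}, with $t$ and $e$ holomorphic, and with the coordinates $(z,a,b)$ of $Q_\lo$ equal to
\[
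\big(z\bar x_1,\quad \bar x_2-z\bar x_1\log\bar x_1,\quad \bar y_1/\bar x_1^2\big).
\]
The conditions $b\neq0$ and $a+b\ne0$ hold by the choice of $O$. This is (i).

\medskip
{\em Step 5: Case C.} Write $f=[v^{-1}+v^0+v^1]$. Then
\[
\Phi=g\cdot[v^{-1}+zv^0+z^2v^1]
\]
is holomorphic across $\Sigma$. Using a constant element of $\exp\g^0$, we may assume that $f$ lies in the chart \eqref{eq:chart}. On $\D$, the differential of $\Phi$ is the isomorphism $\omega:\D\to\D_o$ followed by the differentials of the transformations $U$, $z^R$ and $g$. In the coframe $dx_1,dx_2$, the transformation $z^R$ acts as $\mathrm{diag}(z,1)$. So $\det\Phi_\D$ has a simple zero on $\Sigma$, as does $\psi$. By Lemma \ref{lem:maps}, $\Phi_{\E/\D}$ is invertible. Hence the twistor lines are sent to spinning curves.

The point $\Phi(m,0)$ lies on the rigid line $g(m)\ell_0\in B$. So the sky meets $B$ at this line. To find the multiplicity, translate by $g(m)^{-1}$ and apply the map $\g^1\to V^0$, $A\mapsto Av^{-1}$, to the two tangent planes. The tangent plane of the sky goes into the line spanned by the velocity $v^0$ of the curve. The tangent plane $\fa$ of $B$ goes injectively to a plane that does not contain $v^0$, by the choice of $O$. So the two tangent planes meet only in 0, and the multiplicity is one. This is (ii).
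\end{proof}

\step{End of the proof.} Choose $m\in M$ so that Lemma \ref{lem:local} applies at all four roots. Such points form a dense open set. Let $s$ be the number of roots where (i) holds. The restriction of $\Phi$ to the twistor line over $m$ is a branched spinning curve $c$ with $s$ branch points. The other roots provide $4-s$ Legendrian germs $B_i$, which satisfy condition (1) of Definition \ref{def:seed} with $\Delta$ reduced.

By the construction of $\widehat Q$, the branches of $\Phi$ and the maps $\widehat\Phi$ of (i) fit together into one holomorphic map $\widehat\Phi$ from a neighbourhood of the twistor line to $\widehat Q$. It sends the nearby twistor lines to spinning curves whose skies meet the $B_i$.

On the twistor line, $\widehat\Phi_\N$ is an injective map of sheaves $\OO(1)^2\to\N$. So $\N$ is ample, and Lemma \ref{lem:def} gives a holomorphic map $M\to\CC$. Its image satisfies the incidence conditions. By Step 1 in the proof of Theorem \ref{thm:seed}, $T_mM=H^0(\OO(1)^2)$ is mapped into $H^0(\F)$. Hence $\widehat\Phi_\N$ maps $\OO(1)^2$ into $\F$. Both sheaves have degree 2, so this map is an isomorphism, and we have a seed.

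The map from $M$ to the 4-manifold of this seed has as differential the isomorphism $H^0(\OO(1)^2)\to H^0(\F)$, at $m$ and at all nearby points. It therefore preserves $\alpha$-planes, and is a local conformal isomorphism. \qed

\subsection{Theorem \ref{thm:two}}
Let $\Phi$ be the given local isomorphism. By Lemma \ref{lem:conics} the conics are spinning, so we get a map $m\mapsto C_m$ to the manifold $\CC$ of spinning conics. For $p=\Phi(m,\zeta)$, the kernel of
\[
T_mM\to H^0(\N)\to\N_p
\]
is the $\alpha$-plane $\zeta$. Distinct $\alpha$-planes meet only in 0, so $M\to\CC$ is an immersion.

The kernel depends rationally on $p\in C_m$. It defines a map $\pi$ from $C_m$ to the twistor line, of some degree $d$, which is locally inverse to $\Phi$. The subsheaf of $\N\cong\OO(3)^2$ generated by $T_mM$ is $\pi^*\OO(1)^2\cong\OO(d)^2$. Hence $d\le3$.

Suppose $d$ is constant, equal to 2 or 3. Near a generic point of $Z$, each of the $d$ local inverses of $\pi$ is a local isomorphism to $Q$, by Lemma \ref{lem:maps}. Any two differ by an element $g\in\G$. This element maps an arc of $C_m$ into $C_m$, so it preserves $C_m$, for all $m$ in an open set. It also satisfies $\pi\circ g=\pi$. So $\pi$ is a Galois covering. We obtain an element $g$ that fixes $M\subset\CC$ pointwise and acts on $C_m$ with order $d$.

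Write $g=(g_1,g_2)$, as in Lemma \ref{lem:conics}. It fixes a 4-dimensional subspace of $T_{C_m}\CC\cong W_1\otimes S^3W_2$.
\begin{itemize}
\item If $d=2$, then $g_2$ has eigenvalues $\pm i$. Its eigenvalues on $S^3W_2$ are $i,i,-i,-i$. So $g_1$ has eigenvalues $\pm i$ as well.
\item If $d=3$, we may assume that $g_2$ has eigenvalues $\epsilon^{\pm1}$, where $\epsilon=e^{2\pi i/3}$. Its eigenvalues on $S^3W_2$ are $1,1,\epsilon,\epsilon^{-1}$. So $g_1=1$.
\end{itemize}
In each case $g$ has finite order, it is unique up to conjugation in the stabilizer of $C_m$, and its fixed space has dimension exactly 4. So $M$ is open in the fixed locus of $g$ in $\CC$. The immersion into $\CC$ determines the $\alpha$-planes. Hence, for each of the two values of $d$, there is locally at most one structure.

It remains to recognize them, which we do in the notation of \cite[\S2]{BHL}. For the two balls, a twistor line consists of the rotations by an angle $\phi$ about the contact axis $\mathbf v$. It lifts to the curve $(\mathbf v,e^{\phi\mathbf v/2}q)$ in $S^2\times S^3$. The image of this curve in $Q$ is linear in $1,\cos(\phi/2),\sin(\phi/2)$. So it is a conic, and $d=2$.

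For the dancing metric, the twistor lines develop to the conics $\lambda\mapsto(\lambda\mathbf A,\mathbf b/\lambda)$ in the affine quadric $\mathbf{bA}=1$ \cite{BHN}. At the point $\lambda$, the equation of $\D$ gives $d\mathbf b\equiv\lambda^3\,\mathbf A\times d\mathbf A$ modulo $\mathbf b$. So the $\alpha$-plane depends on $\lambda^3$, and $d=3$. \qed

\appendix
\section{Coordinate formulas}

\subsection{Proof of Lemma \ref{lem:models}}\label{app:models}
In $Q_\cy$, with $w=z^{1/3}$, we have $\nu=w^2da$. By \eqref{eq:chart}, $\E$ is the common kernel of
\begin{align*}
\theta_1&=dy_1-\tfrac23b\,dz-z\,(db-da),\\
\theta_2-a\theta_1&=dy_2-a\,dy_1 .
\end{align*}
These forms are holomorphic and independent. At $z=0$, their differentials restrict on $\E$ to $dz\wedge(da-\frac13db)$ and $\frac23b\,dz\wedge da$. These are independent, since $b\ne0$. Within $\E$, the distribution $\D$ is the kernel of
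\[
\chi=3w\theta=2b\,dz+3z\,(db-3\,da),
\]
and $\chi\wedge d\chi=-18z\,dz\wedge da\wedge db$.

In $Q_\lo$ we have $\nu=z\,da+(z-a)\,dz$. Put $\kappa=dt-\nu$. Then $\E$ is the common kernel of
\begin{align*}
\theta_1/z&=2b\,dz+z\,db-\kappa,\\
\theta_2-\theta_1\log z&=de+bz\,dz-a\kappa .
\end{align*}
These forms are again holomorphic and independent. At $z=0$, their differentials restrict on $\E$ to $dz\wedge(2\,da-db)$ and $2(a+b)\,dz\wedge da$. These are independent, since $a+b\ne0$. On $\E$ the form $\theta=\kappa-2\nu$ equals
\[
\chi=2(a+b-z)\,dz+z\,(db-2\,da),
\]
and $\chi\wedge d\chi=-6z\,dz\wedge da\wedge db$.

In both cases $dz,da,db$ is a coframe of $\E$, and $\chi$ is a non-zero multiple of $dz$ at $z=0$. So $\E\cap T\Sigma=\D$, and $\psi$ is $z$ times a unit near $\Sigma$. \qed

\subsection{Seeds with two branch points}\label{app:ex}
Consider the curve
\[
x=(w,0),\qquad t=w^2,\qquad y=(\tfrac23w^3,0),
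\]
as a 3-valued function of $z=w^3$. It is an orbit of the scalar matrices in $\GL_2$. It is spinning for $w\neq0$, and has a cyclic branch point at $z=0$.

Under the scalar matrices, the homogeneous coordinates of $Q$ have weights $0,\dots,4$. They are $1$, $x_j$, $t$, $y_j-\frac13tx_j$, and a combination of $t^2$ and $x_1y_2-x_2y_1$ with non-zero coefficients. All five weights occur on the curve, which is thus a rational normal quartic. An element of $\G$ that inverts the scalar matrices reverses the order of the weights. So $z=\infty$ is a cyclic branch point too.

The fields $\partial_{y_1},\partial_{y_2}$ commute with the monodromy, and they give a frame of $\N$ for finite $z$. In the chart at infinity they lie in $\g_3$, so their $\theta_j$-components are polynomials of weight 6. They therefore vanish to second order at $z=\infty$. By \eqref{eq:deg}, $\N\cong\OO(2)^2$.

Now take two points of the sky, not over $0$ or $\infty$, that differ in both coordinates. Any two Legendrian germs that meet the sky at these points with multiplicity one give $\F\cong\OO(1)^2$. We obtain Cartan-Engel structures of type I with $s=2$, depending on two arbitrary functions of two variables.

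\begin{thebibliography}{BHN}

\bibitem[AN1]{AN1} D. An, P. Nurowski, {\em Twistor space for rolling bodies}, Comm. Math. Phys. {\bf 326} (2014), 393--414.

\bibitem[AN2]{AN2} D. An, P. Nurowski, {\em Symmetric $(2,3,5)$ distributions, an interesting ODE of 7th order and Pleba\'nski metric}, J. Geom. Phys. {\bf 126} (2018), 93--100.

\bibitem[AGV]{AGV} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, {\em Singularities of differentiable maps}, Vol. I, Birkh\"auser, 1985.

\bibitem[BV]{BV} D. G. Babbitt, V. S. Varadarajan, {\em Formal reduction theory of meromorphic differential equations: a group theoretic view}, Pacific J. Math. {\bf 109} (1983), 1--80.

\bibitem[BaH]{BaH} J. C. Baez, J. Huerta, {\em $G_2$ and the rolling ball}, Trans. Amer. Math. Soc. {\bf 366} (2014), 5257--5293.

\bibitem[BHL]{BHL} G. Bor, L. Hern\'andez Lamoneda, {\em Dancing polygons, rolling balls, and the Cartan-Engel distribution}, New York J. Math. {\bf 29} (2023), 981--1015.

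\bibitem[BHN]{BHN} G. Bor, L. Hern\'andez Lamoneda, P. Nurowski, {\em The dancing metric, $G_2$-symmetry and projective rolling}, Trans. Amer. Math. Soc. {\bf 370} (2018), 4433--4481.

\bibitem[BM]{BM} G. Bor, R. Montgomery, {\em $G_2$ and the rolling distribution}, Enseign. Math. {\bf 55} (2009), 157--196.

\bibitem[Br]{Br} R. L. Bryant, {\em \'Elie Cartan and geometric duality}, lecture at the Institut \'Elie Cartan, 1998.

\bibitem[BrH]{BrH} R. L. Bryant, L. Hsu, {\em Rigidity of integral curves of rank 2 distributions}, Invent. Math. {\bf 114} (1993), 435--461.

\bibitem[Ca]{Ca} \'E. Cartan, {\em Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci. \'Ecole Norm. Sup. {\bf 27} (1910), 109--192.

\bibitem[Hi]{Hi} N. J. Hitchin, {\em Twistor spaces, Einstein metrics and isomonodromic deformations}, J. Differential Geom. {\bf 42} (1995), 30--112.

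\bibitem[Ko]{Ko} K. Kodaira, {\em A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds}, Ann. of Math. {\bf 75} (1962), 146--162.

\bibitem[Le]{Le} C. LeBrun, {\em Spaces of complex null geodesics in complex-Riemannian geometry}, Trans. Amer. Math. Soc. {\bf 278} (1983), 209--231.

\bibitem[Me]{Me} S. A. Merkulov, {\em Existence and geometry of Legendre moduli spaces}, Math. Z. {\bf 226} (1997), 211--265.

\bibitem[NST]{NST} P. Nurowski, K. Sagerschnig, D. The, {\em Conformal structures with $G_2$-symmetric twistor distribution}, arXiv:2411.01936.

\bibitem[Pe]{Pe} R. Penrose, {\em Nonlinear gravitons and curved twistor theory}, Gen. Relativity Gravitation {\bf 7} (1976), 31--52.

\bibitem[SV]{SV} T. A. Springer, F. D. Veldkamp, {\em Octonions, Jordan algebras and exceptional groups}, Springer, 2000.

\bibitem[Ya]{Ya} K. Yamaguchi, {\em Differential systems associated with simple graded Lie algebras}, Adv. Stud. Pure Math. {\bf 22} (1993), 413--494.

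\bibitem[Ze]{Ze} I. Zelenko, {\em On variational approach to differential invariants of rank two distributions}, Differential Geom. Appl. {\bf 24} (2006), 235--259.

\end{thebibliography}

\end{document}
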